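# A direct proof of the completeness theorem for the quantum Sharir–Pnueli–Hart method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ying, Yu, Feng and Duan proved that the Sharir–Pnueli–Hart invariant method is correct and complete for quantum programs on a separable Hilbert space. We prove both statements from one scalar identity and one substitution. The proof uses no fixed-point iteration and no order-completeness of observables, and it applies unchanged to unbounded observables. We also derive the authors' finite-dimensional formulas for expectations and running time without the spectral estimates on which their proof depends.

## 1. The theorem

Let $H$ be a separable Hilbert space, $\mathcal T$ the space of trace-class operators on $H$, and $\mathcal T_+$ its positive cone. We write composition of maps as juxtaposition.

A *program* consists of a trace-preserving completely positive map $\mathcal E$ on $\mathcal T$, a density operator $\rho_0$, and a measurement $\{M_0,M_1\}$ with $M_0^\dagger M_0+M_1^\dagger M_1=I$. On outcome 0 the program stops. On outcome 1 it applies $\mathcal E$ and measures again. Put
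$$
\mathcal E_i(X)=M_iXM_i^\dagger,\qquad \mathcal G=\mathcal E\mathcal E_1,\qquad
\mathcal F(X)=\sum_{n\ge0}\mathcal E_0\mathcal G^n(X).
$$
The *terminal state* is $\rho^*=\mathcal F(\rho_0)$. We check convergence in Section 3.

We identify an observable with its expectation. A bounded positive operator $A$ thus becomes the function $A(\sigma)=\operatorname{tr}(A\sigma)$ on $\mathcal T_+$. The Löwner order becomes the pointwise order, and the Heisenberg dual $\mathcal E^*(A)$ becomes the composite $A\mathcal E$.

The completeness theorem has a clause about infinite expectations, which is vacuous for bounded operators. To prove it at full strength, we call any function
$$
A:\mathcal T_+\to[0,\infty],\qquad A(\sigma)=\sum_j\operatorname{tr}(A_j\sigma),
$$
with countably many bounded positive operators $A_j$, a *positive observable*. Every positive self-adjoint operator $B$, bounded or not, gives one: take $A_j=B\,\mathbf 1_{[j,j+1)}(B)$. A reader interested only in bounded observables may take a single term throughout.

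Fix a positive observable $P$. For a positive observable $Q$, write
$$
\widehat Q=P\mathcal E_0+Q\mathcal E_1 .
$$
In operator notation, this is $M_0^\dagger PM_0+M_1^\dagger QM_1$. The three verification conditions of [1] and their intended conclusion are:

- **(QV1)** $\widehat Q(\rho_0)<\infty$.
- **(QV2)** $\widehat Q\mathcal E=Q$.
- **(QV3)** $Q(\mathcal E_1\mathcal G^n\rho_0)\to0$ as $n\to\infty$.
- **(QC)** $P(\rho^*)=\widehat Q(\rho_0)$.

**Theorem 1** (Ying, Yu, Feng and Duan [1, Theorems 3.1 and 3.2]).

**(a) Correctness.** If $Q$ satisfies (QV2) and (QV3), then it satisfies (QC).

**(b) Completeness.** There is a least positive observable $Q_{\min}$ satisfying (QV2), and it is bounded if $P$ is. If $Q_{\min}$ satisfies (QV1), then it satisfies (QV3) and (QC). Otherwise $P(\rho^*)=\infty$.

Part (b) is the main theorem of [1]. Part (a) is stated there with the additional hypothesis (QV1), which is not needed.

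## 2. Previous proofs and what is new

I know of three routes to Theorem 1.

**The original proof.** In [1], the invariant is built from the iteration
$$Q_0=0,\qquad Q_{n+1}=M_0^\dagger PM_0+M_1^\dagger\mathcal E^*(Q_n)M_1 .$$
Four inductions establish monotonicity, an upper bound, minimality and the values of the iterates. The supremum is then passed through traces and dual maps. A fifth induction proves a telescoping identity [1, Lemma 3.1], which gives correctness and (QV3).

**Weakest preconditions.** One can combine that telescoping identity with the least-fixed-point description of a loop's weakest precondition. Quantum weakest preconditions are due to D'Hondt and Panangaden [3], and their extension to unbounded observables is developed in [4, 5]. Gehnen, Unruh and Katoen [4] handle loops by proving that their observables form an $\omega$-complete partial order, using Kato's monotone convergence theorem for forms. Yu, Barthe, Gao, Ying and Zhou [5] pull back closed forms by Kraus sums, take suprema of finite unrollings, and prove duality with the forward semantics. Both papers treat entire programming languages and do much more than is needed here.

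**Potential theory.** For bounded $P$, the shortest existing route I know is to adapt the noncommutative Riesz decomposition; see Gärtner and Kümmerer [6, Theorem 3.3]. One forms the potential $\sum_n(\mathcal G^*)^n(M_0^\dagger PM_0)$, bounds its partial sums, and obtains a strong limit by monotone convergence of operators. Normality of $\mathcal G^*$ gives the fixed-point equation. One then identifies the expectation of the potential with $P(\rho^*)$ and uses the vanishing of its tails.

**What is new.** The contribution is a simplification of the proofs.

1. Each route above constructs the invariant as a limit of observables and must then relate that limit to the program. We take $Q_{\min}=P\mathcal F\mathcal E$ and verify it by substitution. Apart from the series defining $\mathcal F$, which is needed to state the theorem, we take limits only of numbers. We use no Kraus representation, order-completeness theorem or theory of closed forms. The saving over the bounded potential-theoretic argument is modest, but the same few lines now cover unbounded observables too.

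2. The finite-dimensional formulas of [1] rest on an appendix showing that $\mathcal G$ is power bounded, has spectral radius at most 1, and has only trivial Jordan blocks on the unit circle. Section 5 proves the same formulas without any of these facts.

The underlying ideas are classical. The formula for $Q_{\min}$ is the quantum form of the explicit invariant of Sharir, Pnueli and Hart [2], and it is a semantic weakest precondition in the sense of [3, 4]. Our argument follows the first-step analysis of hitting probabilities [7, Theorem 1.3.2]. Both the telescoping identity and the recursion (1) below appear in [1], and we reprove them. Treating unbounded positive operators as $[0,\infty]$-valued functions of states goes back to Haagerup [8].

## 3. Basic facts about the definitions

**The map $\mathcal F$.** For $\sigma\in\mathcal T_+$ we have $\operatorname{tr}\mathcal E_0\sigma=\operatorname{tr}\sigma-\operatorname{tr}\mathcal G\sigma$. Hence
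$$
\sum_{k<n}\|\mathcal E_0\mathcal G^k\sigma\|_1=\operatorname{tr}\sigma-\operatorname{tr}\mathcal G^n\sigma\le\operatorname{tr}\sigma .
$$
Every $X\in\mathcal T$ can be written as $\sigma_1-\sigma_2+i\sigma_3-i\sigma_4$ with $\sigma_j\in\mathcal T_+$ and $\sum_j\operatorname{tr}\sigma_j\le2\|X\|_1$. So the series for $\mathcal F(X)$ converges in trace norm, and $\mathcal F$ is a bounded positive linear map. Splitting off the first term gives
$$
\mathcal F=\mathcal E_0+\mathcal F\mathcal G. \tag{1}
$$

**Observables.** Let $A$ be a positive observable with terms $A_j$.

**(O1)** *If $\sum_n\sigma_n$ is a trace-norm convergent series in $\mathcal T_+$, then $A(\sum_n\sigma_n)=\sum_nA(\sigma_n)$.*

Both sides equal the nonnegative double series $\sum_{j,n}\operatorname{tr}(A_j\sigma_n)$.

**(O2)** *If $\Lambda$ is a bounded positive linear map on $\mathcal T$, then $A\Lambda$ is a positive observable, bounded if $A$ is.*

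The dual space of $\mathcal T$ is the space of bounded operators, so $\Lambda$ has an adjoint $\Lambda^*$ acting on that space. The terms of $A\Lambda$ are the operators $\Lambda^*(A_j)$. They are positive because $\langle x|\Lambda^*(A_j)|x\rangle=\operatorname{tr}\big(A_j\Lambda(|x\rangle\langle x|)\big)\ge0$.

## 4. Proof of Theorem 1

All sums and limits in this section are taken in $[0,\infty]$.

**The scalar identity.** Let $Q$ satisfy (QV2), let $\sigma\in\mathcal T_+$, and put $r_n=Q(\mathcal E_1\mathcal G^n\sigma)$. By (QV2), $r_n=\widehat Q(\mathcal G^{n+1}\sigma)$. The definition of $\widehat Q$ therefore gives
$$
\widehat Q(\sigma)=P(\mathcal E_0\sigma)+r_0,\qquad
r_n=P(\mathcal E_0\mathcal G^{n+1}\sigma)+r_{n+1}.
$$
So $(r_n)$ is nonincreasing, and $\widehat Q(\sigma)=\sum_{k\le n}P(\mathcal E_0\mathcal G^k\sigma)+r_n$. Letting $n\to\infty$ and using (O1), we get
$$
\widehat Q(\sigma)=P(\mathcal F\sigma)+\lim_n r_n. \tag{2}
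$$
Taking $\sigma=\rho_0$ proves (a). Identity (2) also shows that $\widehat Q\ge P\mathcal F$, and hence $Q=\widehat Q\mathcal E\ge P\mathcal F\mathcal E$.

**The substitution.** Now take $Q=P\mathcal F\mathcal E$. By (O2), this is a positive observable, bounded if $P$ is. By (1),
$$
\widehat Q=P\mathcal E_0+P\mathcal F\mathcal G=P\mathcal F. \tag{3}
$$
Composing (3) with $\mathcal E$ gives (QV2), so $Q$ is the least solution of (QV2). Evaluating (3) at $\rho_0$ gives (QC). In particular, (QV1) fails exactly when $P(\rho^*)=\infty$.

If (QV1) holds, then (2) at $\rho_0$ reads $P(\rho^*)=P(\rho^*)+\lim_n r_n$ with $P(\rho^*)$ finite. Thus $r_n\to0$, which is (QV3). ∎

## 5. The finite-dimensional formulas

Suppose $\dim H<\infty$. Let $\mathcal N$ be obtained from a Jordan decomposition of $\mathcal G$ by replacing with zero every block whose eigenvalue has modulus 1. Then 1 is not an eigenvalue of $\mathcal N$, so $I-\mathcal N$ is invertible.

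Let $p_n=\operatorname{tr}\mathcal E_0\mathcal G^{n-1}\rho_0$ be the probability of stopping at step $n\ge1$. As in [1], the average running time is $\sum_n np_n$, to which nonterminating runs do not contribute.

**Theorem 2** ([1, Theorem 4.1 and Proposition 4.1]).
$$
\rho^*=\mathcal E_0(I-\mathcal N)^{-1}\rho_0,\qquad
\sum_{n\ge1}np_n=\operatorname{tr}\big[\mathcal E_0(I-\mathcal N)^{-2}\rho_0\big].
$$

*Proof.* For every $X$, the operator $\mathcal F\mathcal G^nX=\sum_{k\ge n}\mathcal E_0\mathcal G^kX$ is the tail of a convergent series. Hence
$$
\mathcal F\mathcal G^n\to0. \tag{4}
$$

Let $X_1,\dots,X_s$ be the Jordan chain of a deleted block, so that $\mathcal GX_j=\lambda X_j+X_{j-1}$ with $X_0=0$ and $|\lambda|=1$. Suppose $\mathcal FX_j\neq0$ for some $j$, and take the least such $j$. Since $\mathcal G^nX_j-\lambda^nX_j$ lies in the span of $X_1,\dots,X_{j-1}$, we get $\mathcal F\mathcal G^nX_j=\lambda^n\mathcal FX_j$. This contradicts (4).

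So $\mathcal F$ vanishes on the span of the deleted chains. That span is $\mathcal G$-invariant and contains the range of $\mathcal G-\mathcal N$. Thus $\mathcal F\mathcal G^n(\mathcal G-\mathcal N)=0$, or equivalently
$$
\mathcal F\mathcal G^n(I-\mathcal N)=\mathcal F\mathcal G^n-\mathcal F\mathcal G^{n+1}\qquad(n\ge0). \tag{5}
$$
For $n=0$, the right side is $\mathcal E_0$ by (1). Hence $\mathcal F=\mathcal E_0(I-\mathcal N)^{-1}$, which gives the first formula.

Next, multiply (5) on the right by $(I-\mathcal N)^{-1}$ and sum over $n$. The sum telescopes, and (4) gives
$$
\sum_{n\ge0}\mathcal F\mathcal G^n=\mathcal F(I-\mathcal N)^{-1}=\mathcal E_0(I-\mathcal N)^{-2}.
$$
The second formula follows, because
$$
\sum_{k\ge1}kp_k=\sum_{n\ge0}\sum_{k>n}p_k=\sum_{n\ge0}\operatorname{tr}\mathcal F\mathcal G^n\rho_0 .\qquad ∎
$$

To recover the notation of [1], identify $X$ with the vector $(X\otimes I)|\Phi\rangle$, where $|\Phi\rangle=\sum_j|jj\rangle$. The maps $\mathcal E_0$ and $\mathcal N$ become the matrices called $N_0$ and $N$ there. Since $\operatorname{tr}Y=\langle\Phi|Y\otimes I|\Phi\rangle$, we obtain, for every Hermitian $P$,
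$$
\operatorname{tr}(P\rho^*)=\langle\Phi|(P\otimes I)N_0(I-N)^{-1}(\rho_0\otimes I)|\Phi\rangle ,
$$
and the average running time is $\langle\Phi|N_0(I-N)^{-2}(\rho_0\otimes I)|\Phi\rangle$.

## Appendix: positive observables as operators

Nothing above depends on this appendix. It shows that our positive observables are the usual extended positive operators of [4, 5, 8], and that this class is needed when $P$ is unbounded.

Let $B$ be a positive self-adjoint operator in a closed subspace $K\subseteq H$. Put $q_B(x)=\|B^{1/2}x\|^2$ for $x\in\operatorname{dom}B^{1/2}$, and $q_B(x)=\infty$ for all other $x\in H$. The expectation of $B$ in $\sigma=\sum_k|x_k\rangle\langle x_k|$ is $\sum_kq_B(x_k)$.

**Proposition** (cf. [8]). The positive observables are exactly these expectation functions.

*Proof.* By (O1), it suffices to compare values on operators $|x\rangle\langle x|$.

Given $B$, take the operators $B\,\mathbf 1_{[j,j+1)}(B)$ for $j\ge0$, extended by zero on $K^\perp$, together with countably infinitely many copies of the projection onto $K^\perp$. By the spectral theorem, their expectations in $x$ sum to $q_B(x)$.

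Conversely, given $(A_j)$, define $Cx=(A_j^{1/2}x)_j\in\bigoplus_jH$ on the subspace
$$D=\Big\{x:\sum_j\|A_j^{1/2}x\|^2<\infty\Big\}.$$
The operator $C$ is closed, because each coordinate is bounded, and it is densely defined in $K=\overline D$. For any closed densely defined $C$, the operator $B=C^\dagger C$ is positive and self-adjoint, with $\operatorname{dom}B^{1/2}=\operatorname{dom}C$ and $\|B^{1/2}x\|=\|Cx\|$ [9, Theorem V.3.24 and §VI.2.7]. Hence $q_B(x)=\sum_j\langle x|A_j|x\rangle$ for every $x\in H$. ∎

One cannot insist on $K=H$ in Theorem 1(b), even if $P$ is densely defined. On $\ell^2(\{1,2,\dots\})$, take
$$
P=\sum_n2^n|n\rangle\langle n|,\qquad \tau=\sum_n2^{-n}|n\rangle\langle n|,\qquad \mathcal E(X)=(\operatorname{tr}X)\,\tau,\qquad M_0=M_1=I/\sqrt2 .
$$
Then (QV2) forces $Q(\rho)=\widehat Q(\tau)\ge\frac12P(\tau)=\infty$ for every density operator $\rho$.
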